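\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\da}{\dagger}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sgn}{\operatorname{sgn}}
\title{The Statistical Term of the Anyonic Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}
The Hamiltonian of $N$ anyons in a harmonic potential, with statistical parameter $\nu\in[0,1]$, is shown to be unitarily equivalent to the bosonic Hamiltonian plus a bounded statistical term of norm $\nu N(N-1)/2$, and to the fermionic one plus a term of norm $(1-\nu)N(N-1)/2$. This follows from sharp two-sided bounds on every energy level, valid for all $N$ and $\nu$. The limiting distribution of the levels modulo one is also determined, in terms of the winding numbers of classical orbits.

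\section{Introduction}
Douari \cite{dou} proposed to write the Hamiltonian of an anyonic oscillator as a number operator plus a statistical term, with bosons at $\nu=0$ and fermions at $\nu=1$, and asked whether this term is the Chern--Simons interaction. That construction is formal. It starts from a relation which we read as $bb^\da-\chi b^\da b=\xi+\xi^{-1}$, with $\chi=e^{\pm i\nu\pi}$ and $\xi$ unitary. If $b^\da$ is the adjoint of $b$, subtracting the adjoint relation gives $b=0$ for $0<\nu<1$. We therefore pose the question for the self-adjoint Hamiltonian of $N$ particles carrying Chern--Simons fluxes \cite{lm}.

Put $M=N(N-1)/2$. A family of exact levels, linear in $\nu$ with slopes $\pm M$, has long been known \cite{lin}. Numerical work for $N=3,4$ \cite{num,traj} and semiclassical arguments \cite{semi} suggest that all the other levels have average slopes between these extremes. Deformed oscillators have been used to first order in $\nu$ \cite{eng}, and recent work treats larger systems variationally or semiclassically \cite{rec}. The general rigorous bounds known to us concern the bottom of the spectrum. They are the inequality $E\ge N+|L|$ at angular momentum $L$ \cite{cs}, and the ground state bounds that follow from Lieb--Thirring inequalities \cite{ls}; see the review \cite{rev}.

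Here we bound every level from both sides. In each angular momentum sector, the $k$-th anyonic level lies within $\nu M$ of the $k$-th bosonic level and within $(1-\nu)M$ of the $k$-th fermionic level (Theorem \ref{main}). The constants do not depend on $k$ and are attained. Thus the singular statistical interaction is equivalent to a bounded term. We then prove that at high energy it shifts the levels, modulo one and in distribution, by $\nu$ times the total winding number of the classical orbit (Theorem \ref{high}).

The first result rests on a comparison of all eigenvalues of a weighted $\bar\partial$-Laplacian with the Gaussian ones. In one complex variable, such comparisons follow from ladder operators, as in Mine's work on fixed solenoids \cite{mine} and in \cite{lwx}. For real log-concave and log-convex weights they are due to Milman \cite{mil}, who uses Caffarelli's contraction theorem. In several complex variables we use instead a deformation modelled on the monotonicity under Gaussian convolution of Klartag and Putterman \cite{kp}. Its positivity comes from H\"ormander's estimate \cite{hor}, applied as in Berndtsson's curvature theorem \cite{ber}. The second result is a rigorous form of the rule of \cite{semi}, in the spirit of Weinstein's theorem on eigenvalue clusters \cite{wei}.

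Section 2 reduces the anyonic oscillator to a number operator. Section 3 gives two commutation inequalities, and section 4 extends them to all orders. The Hamiltonian is obtained in section 5 and its high energy limit in section 6. Section 7 lists what remains open.

\section{Anyonic Oscillator}
Let $N\ge2$, let $z=(z_1,\dots,z_N)\in\mathbb C^N$ be the positions, and put
\[
\Delta=\prod_{i<j}(z_i-z_j),\qquad \Omega=\{\Delta\ne0\},\qquad \Theta=\arg\Delta .
\]
In units $\hbar=m=\omega=1$, the Hamiltonian is
\begin{equation}\label{ham}
H_\nu=\tfrac12(-i\nabla+\nu\nabla\Theta)^2+\tfrac12|z|^2
\end{equation}
on symmetric wave functions $\Psi$. As usual for ideal anyons \cite{rev}, we take the Friedrichs extension from $C_c^\infty(\Omega)$. The complement of $\Omega$ has zero capacity, so $H_0$ is the bosonic oscillator, and multiplication by $e^{i\Theta}$ turns $H_1$ into the fermionic one.

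We say that $f$ has \emph{type} $\tau=(\pm,\mu)$ if it is symmetric ($+$) or antisymmetric ($-$), and $f(e^{i\theta}z)=e^{i\mu\theta}f(z)$. Let $\mathcal D_\tau$ be the functions of type $\tau$ in $C_c^\infty(\Omega)$. The operator $H_\nu$ splits into the sectors $(+,\ell)$, $\ell\in\mathbb Z$, which have kinetic angular momentum $L=\ell+\nu M$. We denote its min--max values in such a sector by $E_1(\ell,\nu)\le E_2(\ell,\nu)\le\cdots$.

For real $\ga$, introduce the norm and the operators
\[
\|f\|_\ga^2=\int|f|^2|\Delta|^{2\ga}e^{-|z|^2},\qquad
b_i=\bar\partial_i,\qquad b_i^\da=\bar z_i-\partial_i-\ga\frac{\partial_i\Delta}{\Delta},
\]
where $\partial_i=\partial/\partial z_i$. We write $\|bf\|^2=\sum_i\|b_if\|^2$. For $f$ of type $(\pm,\mu)$, the free operator $H^{\rm f}=-2\sum_i\partial_i\bar\partial_i+\frac12|z|^2$ satisfies, on each branch of $\Delta^\ga$,
\begin{equation}\label{fact}
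H^{\rm f}\big(\Delta^\ga e^{-|z|^2/2}f\big)=\Delta^\ga e^{-|z|^2/2}\Big(N+\mu+\ga M+2\sum_ib_i^\da b_i\Big)f .
\end{equation}
The min--max values of the number operator $\sum_i b_i^\da b_i$ are
\[
\lambda_k(\ga,\tau)=\inf_{\substack{\mathcal V\subset\mathcal D_\tau\\ \dim\mathcal V=k}}\ \max_{0\ne f\in\mathcal V}\frac{\|bf\|_\ga^2}{\|f\|_\ga^2}.
\]

On the multivalued function $\Phi=e^{i\nu\Theta}\Psi$, the Hamiltonian acts as the real operator $H^{\rm f}$. We can write $\Phi$ or $\bar\Phi$ as $\Delta^\ga e^{-|z|^2/2}f$ in the four ways below. In each case $\Psi\mapsto f$ is a linear or antilinear isometry from $\mathcal D_{(+,\ell)}$ onto $\mathcal D_\tau$, and (\ref{fact}) gives the last column.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 &\ga&\tau&E_k(\ell,\nu)\\ \hline
\Phi&\nu&(+,\ell)&N+L+2\lambda_k(\ga,\tau)\\
\Phi&\nu-1&(-,\ell+M)&N+L+2\lambda_k(\ga,\tau)\\
\bar\Phi&-\nu&(+,-\ell)&N-L+2\lambda_k(\ga,\tau)\\
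\bar\Phi&1-\nu&(-,-\ell-M)&N-L+2\lambda_k(\ga,\tau)
\end{array}
\end{equation}

Let $\mathcal P^\tau_m$ be the space of polynomials in $z,\bar z$ of type $\tau$ that are homogeneous of degree $m$ in $\bar z$. Their degree in $z$ is $m+\mu$, so this space has finite dimension. Let $m_1(\tau)\le m_2(\tau)\le\cdots$ be the sequence in which each integer $m\ge0$ occurs $\dim\mathcal P^\tau_m$ times. We shall compare $\lambda_k(\ga,\tau)$ with $m_k(\tau)$.

\section{Two Deformed Heisenberg Algebras}
First let $\ga\ge0$. Replace $|\Delta|^{2\ga}$ in the norm by $(|\Delta|^2+\epsilon)^\ga$, with $\epsilon>0$, and take adjoints for this smooth weight. Then
\[
[b_i,b_j]=0,\qquad
[b_i,b_j^\da]=\delta_{ij}-\ga\epsilon\,\frac{\overline{\partial_i\Delta}\;\partial_j\Delta}{(|\Delta|^2+\epsilon)^2}.
\]
The subtracted matrix is nonnegative. Hence, for all polynomials $g_i$ in $z,\bar z$,
\begin{equation}\label{alg1}
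\sum_{i,j}\la g_i,[b_i,b_j^\da]g_j\ra\le\sum_i\|g_i\|^2 .
\end{equation}

Now let $-1\le\ga\le0$, with the original weight. Let $\cA$ be the space of entire functions of finite norm. It is a closed subspace of the weighted $L^2$ space, because the weight is bounded below on compact sets. Let $\Pi$ be the orthogonal projection onto it. Averaging over rotations shows that $\cA=\bigoplus_d\cA_d$, where $\cA_d$ consists of the homogeneous holomorphic polynomials of degree $d$ and finite norm.

Let $Z_i$ be multiplication by $z_i$. Polar coordinates show that $Z_i$ maps $\cA_d$ into $\cA_{d+1}$. They also show that, with $Z_i^\da=\Pi\bar z_i$,
\begin{equation}\label{rad}
\sum_iZ_i^\da Z_i=d+N+\ga M\qquad\text{on }\cA_d .
\end{equation}

We use the following theorem \cite[Theorem 2.2.1$'$]{hor}. If $\psi\not\equiv-\infty$ is plurisubharmonic on $\mathbb C^N$ and $\sum_i g_i\,d\bar z_i$ is $\bar\partial$-closed, there is a function $v$ with $\bar\partial_iv=g_i$ and
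\[
\int|v|^2e^{-|z|^2-\psi}\le\sum_i\int|g_i|^2e^{-|z|^2-\psi},
\]
provided the right side is finite. It applies to $\psi=-2\ga\log|\Delta|$.

Take polynomials $g_i\in\cA$ and put $u=\sum_i\bar z_ig_i$. Then $\bar\partial_iu=g_i$, so $u-v\in\cA$ and $\|u-\Pi u\|_\ga\le\|v\|_\ga$. Moreover,
\[
\sum_{i,j}\la Z_ig_j,Z_jg_i\ra=\|u\|_\ga^2,\qquad \sum_iZ_i^\da g_i=\Pi u .
\]
We obtain the second commutation inequality,
\begin{equation}\label{alg2}
\sum_{i,j}\la g_j,[Z_i^\da,Z_j]g_i\ra=\|u-\Pi u\|_\ga^2\le\sum_i\|g_i\|_\ga^2 .
\end{equation}

\section{Extension to Higher Orders}
\paragraph{Upper bound.}
Let $\ga\ge0$. We claim that every polynomial $f$ of degree at most $m$ in $\bar z$ satisfies
\begin{equation}\label{bern}
\|bf\|^2\le m\|f\|^2 .
\end{equation}
We work first with the smooth weight and use induction, the case $m=0$ being trivial. Each $b_if$ has degree at most $m-1$ in $\bar z$. By (\ref{alg1}) with $g_i=b_if$,
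\[
\Big\|\sum_ib_i^\da b_if\Big\|^2\le\sum_{i,j}\|b_jb_if\|^2+\|bf\|^2\le m\|bf\|^2 .
\]
Thus $\|bf\|^4=\la f,\sum_i b_i^\da b_if\ra^2\le m\|f\|^2\|bf\|^2$, which is (\ref{bern}). Dominated convergence as $\epsilon\to0$ gives it for $\|\cdot\|_\ga$.

Polynomials of type $\tau$ are admissible trial functions. Indeed, let $\vartheta$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Multiplying $f$ by
\[
\vartheta(\epsilon|z|)\prod_{i<j}\vartheta\big(\log|z_i-z_j|/\log\epsilon\big)
\]
gives an element of $\mathcal D_\tau$. The squared gradient of this cutoff contributes $O(1/|\log\epsilon|)$, so the product tends to $f$ in the norm $\|f\|_\ga+\|bf\|_\ga$. The space $\bigoplus_{m\le m_k(\tau)}\mathcal P_m^\tau$ has dimension at least $k$. Hence
\begin{equation}\label{up}
\lambda_k(\ga,\tau)\le m_k(\tau)\qquad(\ga\ge0).
\end{equation}

\paragraph{An auxiliary oscillator.}
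For the rest of this section let $-1\le\ga\le0$ and fix $\tau=(\pm,\mu)$. Let $\mathcal F$ be the Bargmann space of entire functions of $\eta\in\mathbb C^N$, with measure $\pi^{-N}e^{-|\eta|^2}$ and oscillators $c_i=\partial/\partial\eta_i$, $c_i^\da=\eta_i$. Put $\hat n=\sum_ic_i^\da c_i$.

Let $\cK_m$ consist of the polynomials $P(z,\eta)\in\cA\otimes\mathcal F$ with $P(z,\bar z)\in\mathcal P_m^\tau$, and let $\cK$ be the Hilbert sum of the $\cK_m$. Then $\hat n=m$ on $\cK_m$, and $\dim\cK_m\le\dim\mathcal P^\tau_m$. So the $k$-th eigenvalue of $\hat n$ on $\cK$ is at least $m_k(\tau)$. By (\ref{rad}),
\[
\sum_i Z_i^\da Z_i=\hat n+\kappa\quad\text{on }\cK,\qquad \kappa=\mu+N+\ga M .
\]

The operators $K_+=\sum_iZ_ic_i^\da$ and $K_-=\sum_iZ_i^\da c_i$ map $\cK_m$ into $\cK_{m+1}$ and $\cK_{m-1}$ respectively, and
\[
[K_-,K_+]=\sum_iZ_i^\da Z_i+\sum_{i,j}c_j^\da[Z_i^\da,Z_j]c_i .
\]
For a polynomial $F\in\cK$, apply (\ref{alg2}) to the coefficients of $g_i=c_iF$ in an orthonormal monomial basis of $\mathcal F$. This gives the $su(1,1)$ relations with one equality replaced by an inequality:
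\begin{equation}\label{su}
[\hat n,K_\pm]=\pm K_\pm,\qquad [K_-,K_+]\le2\hat n+\kappa .
\end{equation}
For unit vectors $F\in\cK_m$ and $G\in\cK_{m+1}$, the Cauchy--Schwarz inequality gives $|\sum_i\la c_iG,Z_iF\ra|^2\le(m+1)(m+\kappa)$. Therefore
\begin{equation}\label{rel}
\|K_\pm F\|\le\|(\hat n+|\kappa|+1)F\|,\qquad F\in D(\hat n).
\end{equation}

\paragraph{A monotone deformation.}
For $-1<r<1$ put $s=\sqrt{1-r^2}$, $X=K_++K_-$ and
\begin{equation}\label{T}
B_i=\frac{c_i-rZ_i}{s},\qquad
T(r)=\sum_iB_i^\da B_i=\frac{(1+r^2)\hat n+r^2\kappa-rX}{1-r^2}.
\end{equation}
By (\ref{rel}), $rX$ has relative bound at most $2|r|/(1+r^2)<1$ with respect to $(1+r^2)\hat n$. So $T(r)$ is self-adjoint on $D(\hat n)\subset\cK$ with compact resolvent, and it is a holomorphic family of type (A) near $(-1,1)$. Such a family has a complete orthonormal system of eigenvectors $F(r)$ which, with their eigenvalues $t(r)$, are analytic on the whole interval \cite[Theorem VII.3.9]{kato}. We have $t'=\la F,T'F\ra$, where
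\[
T'(r)=\frac{2r(2\hat n+\kappa)-(1+r^2)X}{(1-r^2)^2}.
\]

Let $Y=K_+-K_-$, which is antisymmetric. Then $[\hat n,Y]=X$ and $[X,Y]=2[K_-,K_+]$. For $r\ge0$, (\ref{su}) gives on polynomials
\[
(1-r^2)[T,Y]=(1+r^2)X-2r[K_-,K_+]\ge-(1-r^2)^2T' .
\]
Equivalently,
\[
(1-r^2)\la F,T'F\ra+2\operatorname{Re}\la TF,YF\ra\ge0 .
\]
By (\ref{rel}) this extends by continuity to all $F\in D(\hat n)$. For an eigenvector the second term vanishes, so $t'(r)\ge0$. Since $T(0)=\hat n$, \emph{the $k$-th eigenvalue of $T(r)$ is at least $m_k(\tau)$ for all $0\le r<1$.}

\paragraph{Lower bound.}
The anyonic number operator appears in the limit $r\to1$. For a polynomial $P\in\cA\otimes\mathcal F$ define
\[
(V_rP)(z,\eta)=s^{N+\ga M}e^{r\,z\cdot\eta}P(sz,s\eta),\qquad z\cdot\eta=\sum_iz_i\eta_i .
\]
The map $V_r$ is injective, and differentiation gives $B_iV_rP=V_rc_iP$. The exponential is $e^{rK_+}$, and by (\ref{rel}) the norms $\|K_+^nP\|/n!$ grow at most polynomially in $n$ for any polynomial $P\in\cK$. So $V_r$ maps the polynomials of $\cK$ into $D(\hat n)$.

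The substitution $\eta=r\bar z+\zeta$, $w=sz$, and the homogeneity of $\Delta$, give
\[
\|V_rP\|^2=\pi^{-N}\iint|P(w,r\bar w+s\zeta)|^2\,e^{-|\zeta|^2}\,|\Delta(w)|^{2\ga}e^{-|w|^2}\,d\zeta\,dw .
\]
The coefficients of $P$ as a polynomial in $\eta$ lie in $\cA$ and have finite moments of every order. By dominated convergence, $\|V_rP\|\to\|f\|_\ga$ as $r\to1$, where $f(z)=P(z,\bar z)$. Applying this also to $c_iP$, we find
\[
\la V_rP,T(r)V_rP\ra=\sum_i\|V_rc_iP\|^2\longrightarrow\|bf\|_\ga^2 .
\]
Let $\mathcal W$ be a $k$-dimensional space of polynomials in $\cK$. The min--max principle for $T(r)$ on $V_r\mathcal W$, followed by $r\to1$, yields
\begin{equation}\label{poly}
\max_{0\ne P\in\mathcal W}\frac{\|bf\|_\ga^2}{\|f\|_\ga^2}\ge m_k(\tau),\qquad f(z)=P(z,\bar z).
\end{equation}

Finally, take any $f\in\mathcal D_\tau$. The Hermite expansion of the smooth compactly supported function $e^{-|z|^2/2}f/\Delta$ converges in Schwartz space. Write its partial sums by total degree as $e^{-|z|^2/2}g_n$. The polynomials $\Delta g_n$ have type $\tau$. Since $|\Delta|^{2+2\ga}$ is bounded by a polynomial, they are of the form $P(z,\bar z)$ with $P\in\cK$, and
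\[
\|\Delta g_n-f\|_\ga+\|b(\Delta g_n-f)\|_\ga\to0 .
\]
Approximating a basis in this way extends (\ref{poly}) to every $k$-dimensional subspace of $\mathcal D_\tau$. Hence
\begin{equation}\label{low}
\lambda_k(\ga,\tau)\ge m_k(\tau)\qquad(-1\le\ga\le0).
\end{equation}

\section{Anyonic Hamiltonian}
At $\ga=0$ both (\ref{up}) and (\ref{low}) apply, so $\lambda_k(0,\tau)=m_k(\tau)$. In each row of (\ref{table}) the type does not depend on $\nu$, and $\ga$ vanishes at one end of $[0,1]$. Comparing with that end, the four rows give in turn
\begin{align*}
E_k(\ell,\nu)&\le E_k(\ell,0)+\nu M,& E_k(\ell,\nu)&\ge E_k(\ell,1)-(1-\nu)M,\\
E_k(\ell,\nu)&\ge E_k(\ell,0)-\nu M,& E_k(\ell,\nu)&\le E_k(\ell,1)+(1-\nu)M .
\end{align*}
In particular only finitely many $E_k(\ell,\nu)$ lie below any given energy, so they are all the eigenvalues of $H_\nu$, counted with multiplicity. We have proved our main result.

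\begin{theorem}\label{main}
For all $N\ge2$, $\nu\in[0,1]$, $\ell\in\mathbb Z$ and $k\ge1$,
\begin{equation}\label{bounds}
\begin{aligned}
|E_k(\ell,\nu)-E_k(\ell,0)|&\le\nu\,\frac{N(N-1)}2,\\
|E_k(\ell,\nu)-E_k(\ell,1)|&\le(1-\nu)\,\frac{N(N-1)}2 .
\end{aligned}
\end{equation}
\end{theorem}

The end points are known by counting polynomials:
\[
E_k(\ell,0)=N+\ell+2m_k(+,\ell),\qquad E_k(\ell,1)=N+\ell+M+2m_k(-,\ell+M).
\]
So each level is confined to an explicit parallelogram, and its average slope $\sigma=E_k(\ell,1)-E_k(\ell,0)$ belongs to $\{-M,-M+2,\dots,M\}$. If $|\sigma|=M$, the parallelogram collapses and the level is exactly linear on $[0,1]$. This is the pattern reported for three anyons in \cite{traj}, now established for every $N$.

Both extreme slopes occur with $k=1$. For $\ell=0$, the polynomials $1$ and $\Delta$ in the first two rows of (\ref{table}) give $\sigma=M$. For $\ell=-2M$, the polynomials $\Delta^2$ and $\Delta$ in the last two rows give $\sigma=-M$. Hence all four inequalities in (\ref{bounds}) are attained, for every $N$ and $\nu$.

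Choose orthonormal eigenbases, and let the unitary $\mathcal U_\nu$ send the $k$-th bosonic eigenvector of each sector to the $k$-th anyonic one. With the number operators $N_a$ of the $2N$ ordinary oscillator modes, we obtain
\begin{equation}\label{final}
\mathcal U_\nu^\da H_\nu\,\mathcal U_\nu=\sum_{a=1}^{2N}\Big(N_a+\frac12\Big)+S_\nu,\qquad
\|S_\nu\|=\nu\,\frac{N(N-1)}2 .
\end{equation}
The statistical term $S_\nu$ is self-adjoint, and it commutes with $H_0$ and with rotations. By the min--max principle, no unitary commuting with rotations gives a term of smaller norm. In the same way, $H_\nu$ is equivalent to the fermionic oscillator plus a term of norm $(1-\nu)M$.

It follows from (\ref{final}) and its fermionic version that (\ref{bounds}) also holds for the levels $E_1(\nu)\le E_2(\nu)\le\cdots$ ordered without regard to $\ell$. Let $\cN_\nu(E)$ count those not exceeding $E$. There are $\binom{n+2N}{2N}$ ordered $N$-tuples of one-particle states with at most $n$ quanta in total, and $O(n^{2N-2})$ of them contain a repeated state. This determines $\cN_0$ up to $O(E^{2N-1})$. Since $\cN_0(E-M)\le\cN_\nu(E)\le\cN_0(E+M)$, we get, uniformly in $\nu$,
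\begin{equation}\label{weyl}
\cN_\nu(E)=\frac{E^{2N}}{N!\,(2N)!}+O(E^{2N-1}).
\end{equation}

\section{Statistical Interaction at High Energy}
Let $\zeta=(x,p)\in\mathbb R^{4N}$ be a classical state, with energy $h(\zeta)=|\zeta|^2/2$ and orbit $x(t)=x\cos t+p\sin t$. Put
\[
L_{ij}=(x_i-x_j)\wedge(p_i-p_j),\qquad W(\zeta)=\sum_{i<j}\sgn L_{ij}.
\]
For almost every $\zeta$, each $x_i(t)-x_j(t)$ describes an ellipse around the origin, with orientation $\sgn L_{ij}$. So $\Theta$ changes by $2\pi W$ in one period, and
\[
\delta(\zeta)=\tfrac14\min_{t,\,i<j}|x_i(t)-x_j(t)|>0 .
\]

Let $\tilde H$ be the Friedrichs extension of (\ref{ham}) without symmetry restriction, and $U=e^{-2\pi i\tilde H}$. Define the coherent states
\[
\phi_\zeta(y)=\pi^{-N/2}e^{ip\cdot(y-x)-|y-x|^2/2},\qquad
\psi_\zeta(y)=e^{-i\nu\int_x^yd\Theta}\phi_\zeta(y).
\]
The integral is taken along the segment, which lies in $\Omega$ for almost every $y$. The extra phase does not depend on $p$, so Plancherel's theorem gives
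\begin{equation}\label{res}
(2\pi)^{-2N}\int|\psi_\zeta\ra\la\psi_\zeta|\,d\zeta=I .
\end{equation}

Suppose $\delta=\delta(\zeta)\ge1$. Fix a smooth function $\varrho$, supported in the unit ball and equal to $1$ on the ball of radius $\frac12$. Put $\varrho_t(y)=\varrho((y-x(t))/\delta)$ and
\[
u_t=e^{-i\nu(\Theta-\Theta(x))}\,\varrho_t\,e^{-itH^{\rm f}}\phi_\zeta\in C_c^\infty(\Omega),
\]
with the branch of $\Theta$ continued along the orbit. Recall that $e^{-itH^{\rm f}}\phi_\zeta$ equals $\phi_{\zeta(t)}$ up to a phase, and that $e^{-2\pi iH^{\rm f}}=I$. Thus $u_{2\pi}=e^{-2\pi i\nu W}u_0$.

In $(i\partial_t-\tilde H)u_t$ the two terms containing $p(t)\cdot\nabla\varrho_t$ cancel, leaving
\[
\|(i\partial_t-\tilde H)u_t\|=\big\|\big(\tfrac12\nabla^2\varrho_t-(y-x(t))\cdot\nabla\varrho_t\big)\phi_{\zeta(t)}\big\|\le C/\delta .
\]
Here and below $C$ depends only on $N$. Also $\|u_0-\psi_\zeta\|\le C/\delta$. Duhamel's formula and iteration give, for every integer $n$,
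\begin{equation}\label{mono}
\|U^n\psi_\zeta-e^{-2\pi in\nu W}\psi_\zeta\|\le C|n|/\delta .
\end{equation}

Two more properties of $u_0$ are needed. First, expanding $H^{\rm f}$ about $\zeta$ gives $\|(\tilde H-h(\zeta))u_0\|\le C(1+|\zeta|)$. Second, the permuted copies of $u_0$ have disjoint supports, so its symmetric part has squared norm $\|u_0\|^2/N!$.

Let $\Pi_E$ project onto the symmetric states of energy at most $E$. Put $\zeta=\sqrt E\,\omega$, with $h(\omega)<1$ and $\delta(\omega)>0$, and let $E\to\infty$. Then $\delta(\zeta)\to\infty$. By the first property, the part of $u_0$ with energy above $E$ has norm $O(E^{-1/2})$. By the second, $\|\Pi_E\psi_\zeta\|^2\to1/N!$. Now (\ref{res}) gives
\[
E^{-2N}\operatorname{Tr}(\Pi_EU^n)=(2\pi)^{-2N}\int\la\Pi_E\psi_{\sqrt E\omega},U^n\Pi_E\psi_{\sqrt E\omega}\ra\,d\omega .
\]
On the ball $h(\omega)<1$ the integrand is bounded by one, and by (\ref{mono}) it tends almost everywhere to $e^{-2\pi in\nu W(\omega)}/N!$.

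This ball has volume $(2\pi)^{2N}/(2N)!$, so for $n=0$ it already accounts for the leading term of (\ref{weyl}). The integral of $\|\Pi_E\psi_{\sqrt E\omega}\|^2$ outside the ball therefore tends to zero, and it bounds the outer contribution for every $n$. Since $W$ is homogeneous of degree zero, its law on the ball equals its law under a standard Gaussian. We have thus found the limits of all the Fourier coefficients $\cN_\nu(E)^{-1}\sum_{E_k\le E}e^{-2\pi inE_k}$. Uniform approximation by trigonometric polynomials gives the following.

\begin{theorem}\label{high}
For all $N\ge2$, $\nu\in[0,1]$ and every continuous function $g$ of period one,
\[
\lim_{E\to\infty}\frac1{\cN_\nu(E)}\sum_{E_k(\nu)\le E}g\big(E_k(\nu)\big)=\mathbb E\,g\Big(\nu\sum_{i<j}\sgn L_{ij}\Big),
\]
where the $x_i,p_i$ are independent standard Gaussian vectors in the plane.
\end{theorem}

So all levels, apart from a set of density zero, approach the values $n+\nu w$ with $n\in\mathbb Z$ and $w\in\{-M,-M+2,\dots,M\}$. In particular the order of the remainder in (\ref{weyl}) is optimal, because a remainder $o(E^{2N-1})$ would force uniform distribution modulo one.

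For $N=3$ the weights can be computed. A Gaussian integration gives
\[
\varphi(s,t)=\mathbb E\,e^{i(sL_{12}+tL_{13})/2}=\frac1{(1-\frac34st)^2+(s+t)^2}.
\]
We use $\sgn a=(i\pi)^{-1}\,\mathrm{p.v.}\!\int e^{isa}\,ds/s$, whose symmetric truncations are uniformly bounded. Integrating first over $t$, we find
\[
c=\mathbb E\,\sgn(L_{12}L_{13})=-\frac1{\pi^2}\,\mathrm{p.v.}\!\iint\frac{\varphi\,dt\,ds}{st}
=\frac1{4\pi}\int\frac{ds}{(1+s^2)(1+\frac34s^2)},
\]
so $c=1-\sqrt3/2$. Odd products of the signs have mean zero, by the symmetry $p\to-p$. Hence $\mathbb P(W=3)=(1+3c)/8$, and for each choice of sign
\[
\mathbb P(W=\pm3)=\frac12-\frac{3\sqrt3}{16},\qquad \mathbb P(W=\pm1)=\frac{3\sqrt3}{16}.
\]
These weights differ from the proportions $\frac16$ and $\frac13$ of levels with average slopes $\pm3$ and $\pm1$, which follow from the multiplicities in \cite[eqs.~(10), (11)]{traj}. Replacing the nonlinear levels by their chords therefore gives the wrong distribution for irrational $\nu$, even at high energy.

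\section{Conclusion}
The form proposed in \cite{dou}, a number operator plus a statistical term with bosons and fermions as extremes, holds for the true $N$-anyon oscillator in the sense of (\ref{final}). The norm of the statistical term is known exactly, and at high energy its effect modulo one is given by the Chern--Simons phase of the classical orbit. We do not have a closed formula for $S_\nu$. The strength of (\ref{bounds}) is its uniformity in the level; for the ground state at fixed $\nu>0$ and large $N$, the lower bounds of \cite{ls} remain better when $\nu<1$.

Two questions are left open. Theorem \ref{main} compares each $\nu$ with the two extremes only. Does $|E_k(\ell,\nu)-E_k(\ell,\nu')|\le M|\nu-\nu'|$ hold for all $\nu,\nu'\in[0,1]$? And what replaces (\ref{bounds}) for non-abelian anyons?

\begin{thebibliography}{99}
\bibitem{dou} J. Douari, \emph{Quasi-Particles Hamiltonian}, arXiv preprint (September 2004).
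\bibitem{lm} J. M. Leinaas and J. Myrheim, Nuovo Cimento B 37 (1977) 1; F. Wilczek, Phys. Rev. Lett. 49 (1982) 957.
\bibitem{lin} Y.-S. Wu, Phys. Rev. Lett. 53 (1984) 111; C. Chou, Phys. Rev. D 44 (1991) 2533; G. Dunne, A. Lerda, S. Sciuto and C. A. Trugenberger, Nucl. Phys. B 370 (1992) 601.
\bibitem{num} M. Sporre, J. J. M. Verbaarschot and I. Zahed, Phys. Rev. Lett. 67 (1991) 1813; Phys. Rev. B 46 (1992) 5738.
\bibitem{traj} S. Mashkevich, J. Myrheim, K. Olaussen and R. Rietman, \emph{Anyon trajectories and the systematics of the three-anyon spectrum}, arXiv:hep-th/9507034.
\bibitem{semi} F. Illuminati, F. Ravndal and J. Aa. Ruud, Phys. Lett. A 161 (1992) 323; G. Date, arXiv:math-ph/9906018.
\bibitem{eng} J. Engquist, \emph{Anyons, deformed oscillator algebras and projectors}, arXiv:0809.3226.
\bibitem{rec} A. Perez Fadon, P. M. Tam and L. Shackleton, arXiv:2610.23815; Z. Komargodski, X. Lou, I. Nagar, D. Orlando, S. Reffert and A. Sever, arXiv:2609.25249.
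\bibitem{cs} R. Chitra and D. Sen, Phys. Rev. B 46 (1992) 10923.
\bibitem{ls} D. Lundholm and J. P. Solovej, arXiv:1301.3436; D. Lundholm and R. Seiringer, \emph{Fermionic behavior of ideal anyons}, arXiv:1712.06218.
\bibitem{rev} D. Lundholm, \emph{Properties of 2D anyon gas}, arXiv:2303.09544.
\bibitem{mine} T. Mine, \emph{The Aharonov--Bohm solenoids in a constant magnetic field}, Ann. Henri Poincar\'e 6 (2005) 125.
\bibitem{lwx} S. Lin, H. Wang and G. Xu, \emph{Eigenvalues on spheres}, arXiv:2607.11544.
\bibitem{mil} E. Milman, \emph{Spectral estimates, contractions and hypercontractivity}, arXiv:1508.00606.
\bibitem{kp} B. Klartag and E. Putterman, \emph{Spectral monotonicity under Gaussian convolution}, arXiv:2107.09496.
\bibitem{hor} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. 113 (1965) 89.
\bibitem{ber} B. Berndtsson, \emph{Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. 169 (2009) 531.
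\bibitem{wei} A. Weinstein, \emph{Asymptotics of eigenvalue clusters for the Laplacian plus a potential}, Duke Math. J. 44 (1977) 883.
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\end{thebibliography}
\end{document}
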